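\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{The best constant of the anisotropic Hardy inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in the anisotropic Hardy inequality
$$\big\||x|^{\beta}|y|^{\alpha+1}\nabla u\big\|_{L^p(\R^n)}^p\ge C\big\||x|^\beta|y|^\alpha u\big\|_{L^p(\R^n)}^p,\qquad x=(y,z)\in\R^k\times\R^{n-k},$$
was found for $p=2$ by Huang--Ye and Musina--Nazarov. We determine it for every $p\ge1$ and all admissible $\alpha,\beta$, as the limit of an explicit finite recursion with an explicit error bound. We also show that the $L^2$ formula holds for every $p$ once $n-k$ is replaced by a number from an explicit interval; for $k=n-1$ this number lies between $1$ and $\sqrt{p-1}$. For $p=1$ we find exactly when the constant equals the cylindrical one. Finally, we prove that $p=2$ is the only exponent for which the constant is given by an algebraic formula.
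\end{abstract}
\maketitle

\noindent{\footnotesize{\bf 2020 MSC:} {\sl 26D10, 35A23, 46E35}}

\noindent{\footnotesize{\bf Keywords:} {\sl Anisotropic Hardy inequality, best constant, mixed weights, Riccati equation}}

\section{Introduction}

Write $x=(y,z)\in\R^k\times\R^m$, where $k,m\ge1$ and $n=k+m$, and let $p\ge1$. Motivated by the stability of homogeneous Navier--Stokes flows, Li and Yan \cite{LY,LY2} discovered for $m=1$ the inequality
\begin{equation}\label{hardy}
\int_{\R^n}|y|^{p(\alpha+1)}|x|^{p\beta}|\nabla u|^p\,dx\ge C\int_{\R^n}|y|^{p\alpha}|x|^{p\beta}|u|^p\,dx,\qquad u\in C_c^1(\R^n).
\end{equation}
Musina and Nazarov \cite{MN} extended it to all $m$. The weights are locally integrable exactly when
\begin{equation}\label{cond}
a:=k+p\alpha>0,\qquad h:=n+p(\alpha+\beta)>0,
\end{equation}
which we assume throughout. From now on $C$ is the best constant in \eqref{hardy}, and
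$$b:=a+m=n+p\alpha,\qquad K:=b^2-h^2 .$$
Thus $\beta<0$ means $h<b$, or equivalently $K>0$. The following is due to Huang and Ye \cite[Theorems 1.1, 1.2, 5.1]{HY}; for $p=2$ and general $m$ it is due to Musina and Nazarov \cite[Theorem 5.4]{MN}.

\smallskip\noindent{\bf Theorem A.} {\it If $\beta\ge0$, then $C=(a/p)^p$. If $\beta<0$ and $p=2$, then
$$C=\tfrac14\big[a^2-(\sqrt K-m)_+^2\big].$$
If $\beta<0$ and $h>m$, then $C\ge\big(\frac{h-m}p\big)^p$.}

\smallskip
For $p>1$, Musina and Nazarov also reduced \eqref{hardy} to a minimization problem on the sphere. They showed that $C=(a/p)^p$ precisely when $\beta$ is at least some threshold, and gave non-sharp estimates for this threshold \cite[Theorem 1.3 and Section 5]{MN}. To our knowledge, for $p\neq2$ neither the threshold nor the value of $C$ below it has been determined.

Our first result gives $C$ in the whole range. Put
$$L(s,\zeta)=\big((1-s)\zeta^2+sh^2\big)^{p/2},\qquad w_j(\zeta)=\frac{(N-j)(a+2j-\zeta)}{(j+1)(m+2N-2j-2)}\quad(0\le j<N),$$
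where $N\ge1$ is an integer, and define
\begin{equation}\label{LN}
\Lambda_N=\min_{0\le\zeta_j\le a+2j}\ \frac{\sum_{j=0}^N\pi_jL(j/N,\zeta_j)}{\sum_{j=0}^N\pi_j},\qquad \pi_0=1,\quad \pi_{j+1}=w_j(\zeta_j)\pi_j .
\end{equation}
Equivalently, $\Lambda_N$ is the only $\mu$ for which the recursion
$$R_N=h^p-\mu,\qquad R_j=\min_{0\le\zeta\le a+2j}\big\{L(j/N,\zeta)-\mu+w_j(\zeta)R_{j+1}\big\}$$
ends with $R_0=0$. Each step minimizes a convex function of one variable.

\begin{thm}\label{thm1}
Let $p\ge1$ and assume \eqref{cond}. Then $C=p^{-p}\lim_{N\to\infty}\Lambda_N$, and
\begin{equation}\label{rate}
|p^pC-\Lambda_N|\le16\,p\,b^p\,(b/N)^{1/3}\qquad\text{for all }N\ge1 .
\end{equation}
If $p\le2$, then $\Lambda_N\le p^pC$ for all $N$. If $p=2$ or $\beta\ge0$, then $\Lambda_N=p^pC$ for all $N$.
\end{thm}

So the exact values in Theorem A are cases where the sequence is constant. The second result is in closed form. For $\beta<0$ let
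$$\mathcal C(M)=p^{-p}\Big[a^2-(\sqrt K-M)_+^2\Big]_+^{p/2},$$
a continuous nondecreasing function of $M$, and let
$$M_p=\begin{cases}m-\min\{m,2\}\,(1-\sqrt{p-1}),&1\le p\le2,\\[2pt] m+\min\{m(\sqrt{p-1}-1),\,p-2\},&p\ge2.\end{cases}$$

\begin{thm}\label{thm2}
Let $p\ge1$, $\beta<0$, and assume \eqref{cond}.
\begin{itemize}
\item[(i)] $C=\mathcal C(M)$ for some $M$ between $m$ and $M_p$. In the Li--Yan case $m=1$, $M$ lies between $1$ and $\sqrt{p-1}$.
\item[(ii)] If $p=1$, then $C=k+\alpha$ if and only if $K\le(m-2)_+^2$.
\item[(iii)] If $1<p<2$, then {\rm(i)} becomes false when $\min\{m,2\}$ is replaced by any number in $[0,\frac{2m}{m+2})$. In particular, $2$ is the best factor independent of $m$.
\end{itemize}
\end{thm}

For example, if $p\ge2$, then $C=(a/p)^p$ whenever $K\le m^2$, and $C<(a/p)^p$ whenever $K>M_p^2$.

One would like to replace the limit in Theorem \ref{thm1} by a formula of the kind in Theorem A. This is impossible.

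\begin{thm}\label{thm3}
Fix $k,m\ge1$, $p\ge1$ with $p\ne2$, and a real number $\sigma\ne0$. Then $(\alpha,\beta)\mapsto C^\sigma$ is not semialgebraic on the region \eqref{cond}.
\end{thm}

Hence no power of $C$ can be obtained from $\alpha$, $\beta$ and real constants by finitely many arithmetic operations, radicals, maxima, minima and roots of polynomials.

\medskip
The proofs start from two identities. Identify $y$ with $(y,0)$ and put
$$V=|y|^{p\alpha}|x|^{p\beta},\qquad s=\frac{|y|^2}{|x|^2},\qquad X=y-sx .$$
Then $X\perp x$, $|X|=|y|\sqrt{1-s}$ and $\nabla s=2X/|x|^2$. For functions $q,\phi$ of $s$ we have, on $\{y\ne0\}$,
\begin{equation}\label{div}
\operatorname{div}(VqX)=V\,Tq,\qquad \operatorname{div}(V\phi\,x)=hV\phi,\qquad\text{where } Tq:=2s(1-s)q'+(a-bs)q .
\end{equation}
As in \cite{HY,MN}, vector fields give lower bounds for $C$ and homogeneous functions give upper bounds. Here both are matched through a Riccati equation for $q$. The operator $T$ is bidiagonal in the Bernstein bases, and this produces \eqref{LN}.

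\begin{Rem}
The passage from $T$ to the weights $\pi_j$ is the classical relation between the Jacobi diffusion and Moran's birth--death chain \cite{Mo}. Dual variational formulas and approximating procedures for one-dimensional $L^p$ Hardy constants were developed by Chen, Wang and Zhang \cite{CWZ}. The comparison of different $p$ by H\"older's inequality, used in Section \ref{sec3}, goes back to Lindqvist \cite{Li}; see \cite{BL} for Hardy constants.
\end{Rem}

\section{Proof of Theorem \ref{thm1}}

Write $\Lambda=p^pC$. Let $\mathcal Q$ be the set of $q\in C[0,1]$ that are locally Lipschitz in $(0,1)$ with $s(1-s)q'$ bounded. Put
$$E_q(s,\zeta)=L(s,\zeta)-(1-s)\zeta q(s)+Tq(s).$$
Let $\mathcal Z$ be the set of bounded measurable functions $\zeta$ on $(0,1)$ with $\limsup_{s\to0}\zeta(s)<a$. For $\zeta\in\mathcal Z$ define a probability measure $\rho_\zeta$ and a number $J(\zeta)$ by
$$g(s)=\exp\int_s^1\frac{\zeta(t)}{2t}dt,\qquad d\rho_\zeta\propto g(s)s^{\frac a2-1}(1-s)^{\frac m2-1}ds,\qquad J(\zeta)=\int L(s,\zeta(s))\,d\rho_\zeta .$$
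Integrating the derivative of $q\,g\,s^{a/2}(1-s)^{m/2}$ gives
\begin{equation}\label{stein}
\int\big[Tq-(1-s)\zeta q\big]d\rho_\zeta=0,\quad\text{that is,}\quad J(\zeta)=\int E_q(s,\zeta(s))\,d\rho_\zeta\qquad(q\in\mathcal Q).
\end{equation}

\begin{lem}\label{lem1}
{\rm(a)} If $q\in\mathcal Q$ and $E_q(s,\zeta)\ge\mu$ for a.e.\ $s$ and all $\zeta\in\R$, then $\Lambda\ge\mu$.

{\rm(b)} $\Lambda\le J(\zeta)$ for every $\zeta\in\mathcal Z$.
\end{lem}

\begin{proof}
(a) Let $u\in C_c^1(\R^n)$ with $\int V|u|^p=1$, and let $\E$ be the expectation for $V|u|^pdx$. On $\{u\neq0\}$ put $\xi=-p|y|\nabla u/u$, and let $\xi_1,\xi_2$ be its components along $X$ and $x$. Test \eqref{div} against $|u|^p$, with $q$ Lipschitz and $\phi=\sqrt s\,\psi(s)$, $\psi$ Lipschitz. Both $qX$ and $\phi x$ are $O(|y|)$ and $V\in L^1_{loc}$, so a cut-off near $\{y=0\}$ leaves no boundary term. We get
$$\E[Tq]=\E[\sqrt{1-s}\,q\,\xi_1],\qquad \E[\xi_2\,|\,s]=h\sqrt s .$$
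The first identity extends to $q\in\mathcal Q$ by making $q$ constant near $0$ and $1$ and using dominated convergence. Define $\zeta(s)$ by $\E[\xi_1|s]=\sqrt{1-s}\,\zeta(s)$. By Jensen's inequality,
$$p^p\int V|y|^p|\nabla u|^pdx\ge\E|\xi|^p\ge\E L(s,\zeta(s))=\E E_q(s,\zeta(s))\ge\mu .$$

(b) The function $u_0=(g(s)|x|^{-h})^{1/p}$ satisfies $p^p|y|^p|\nabla u_0|^p=L(s,\zeta(s))u_0^p$. The image of $Vu_0^pdx$ under $x\mapsto(\log|x|,s)$ is a multiple of $dt\otimes\rho_\zeta$. Multiply $u_0$ by $\chi(\e\log|x|)\,(1-\chi(s/\e))$, where $\chi$ is a standard cut-off function. The product is Lipschitz with compact support in $\{y\neq0\}$, so it may be used in \eqref{hardy}. Since $|y||\nabla s|\le2s$ and $\rho_\zeta((0,2\e))\to0$, its Rayleigh quotient tends to $p^{-p}J(\zeta)$ as $\e\to0$.
\end{proof}

For constant $\zeta=\lambda<a$, $\rho_\zeta$ is the Beta distribution with parameters $\frac{a-\lambda}2,\frac m2$. Letting $\lambda\uparrow a$ gives $\Lambda\le a^p$. Define
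$$H(s,q)=\inf_{\zeta\in\R}\big\{L(s,\zeta)+\big((a-\zeta)(1-s)-ms\big)q\big\},$$
so that $\inf_\zeta E_q=2s(1-s)q'+H(s,q)$.

There is a discrete version of Lemma \ref{lem1}(a). Let $s_j=j/N$. By the definition of $\pi_j$, for any numbers $q_{-1},\dots,q_N$,
$$\sum_{j=0}^N\pi_j\big[(1-s_j)(a+2j-\zeta_j)q_j-s_j(m+2N-2j)q_{j-1}\big]=0 .$$
Adding this to the numerator in \eqref{LN} yields
\begin{equation}\label{disc}
\Lambda_N\ge\min_{0\le j\le N}\Big\{H(s_j,q_j)+s_j\big(m+2N(1-s_j)\big)(q_j-q_{j-1})\Big\}.
\end{equation}

{\bf Case $\beta\ge0$.} Take $q\equiv pa^{p-1}$. From $L\ge a^p+q(L^{1/p}-a)$ and $L^{1/p}\ge(1-s)\zeta+sh$ we get $H(s,q)\ge a^p+qs(h-b)\ge a^p$. Hence $\Lambda,\Lambda_N\ge a^p$. The choice $\zeta_0=a$ gives $\Lambda_N\le a^p$, so $\Lambda=\Lambda_N=a^p$.

\medskip
{\bf Case $\beta<0$.} Now $h<b$. Put $Q=ph^{p-1}$ and $A=pb^p\ge bQ$. Since $\partial_\zeta L(s,h)=(1-s)Q$, for $0\le q\le Q$ the infimum defining $H$ is attained in $[0,h]$. For $0<s<1$ the minimizer is unique and continuous in $(s,q)$. For $\zeta\in[0,h]$ and $q\in[0,Q]$, the expression $G$ in braces satisfies
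\begin{equation}\label{mod}
-A\le G\le2A,\qquad |G(s,q,\zeta)-G(s',q',\zeta)|\le2A|s-s'|^{1/2}+b|q-q'| ,
\end{equation}
and hence so does $H$. Let
$$\bar\Lambda=\inf\{J(\zeta):\zeta\in\mathcal Z,\ 0\le\zeta\le h\}.$$
Then $\Lambda\le\bar\Lambda\le\min\{a,h\}^p$, the second inequality by constant $\zeta$.

\begin{lem}\label{lem2}
For $0<\e<\frac12$ there is $q:[0,1]\to[0,Q]$, Lipschitz with constant $2A/\e$, such that
$$2s(1-s)q'+H(s,q)\ge\bar\Lambda-6A\sqrt\e\quad\text{a.e.}$$
\end{lem}

\begin{proof}
Put $\tau=2A\sqrt\e$ and $\mu=\bar\Lambda-2\tau$. We need the left side to be at least $\mu-\tau$. If $\mu\le0$, take $q\equiv0$. Next,
$$H(s,Q)=h^p+\big(a-h-(b-h)s\big)Q$$
decreases in $s$. So if $H(1,Q)\ge\mu$, take $q\equiv Q$.

Otherwise $q^*=(h^p-\mu)/m$ lies in $(0,Q)$, and $H(1,q^*)=\mu$. Put $q=q^*$ on $[1-\e,1]$, and solve
$$2s(1-s)q'+H(s,q)=\mu$$
backward from $s=1-\e$. Stop at the first point $\bar s$ where $q\in\{0,Q\}$ or $\bar s=\e$. Let $\zeta(s)\in[0,h]$ be the minimizer in $H(s,q(s))$. By \eqref{mod}, on $[\bar s,1]$ we have
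$$|q'|\le2A/\e,\qquad |E_q(s,\zeta(s))-\mu|\le\tau .$$
We cannot extend $q$ and $\zeta$ to $[0,1]$ with $q\in\mathcal Q$, $\zeta\in\mathcal Z$, $0\le\zeta\le h$ and $E_q(s,\zeta(s))\le\mu+\tau$, because \eqref{stein} would then give $\bar\Lambda\le\mu+\tau$. There are four possibilities.

\smallskip
(1) $q(\bar s)=0$. Then $q'(\bar s)\ge0$, so $h^p\bar s^{p/2}=H(\bar s,0)\le\mu$. Extending $q$ and $\zeta$ by zero gives a forbidden extension, so this case does not occur.

(2) $q(\bar s)=Q$. Then $q'(\bar s)\le0$, so $H(s,Q)\ge H(\bar s,Q)\ge\mu$ for $s\le\bar s$. Extend $q$ by $Q$.

(3) $\bar s=\e$, and $\bar q:=q(\e)\in(0,Q)$ satisfies $\bar q\le pa^{p-1}$. Extend $q$ by $\bar q$. The function $\zeta^p+(a-\zeta)\bar q$ is nondecreasing for $\zeta\ge\min\{a,h\}$. If $H(0,\bar q)<\mu$, it is therefore less than $\mu$ at some $\bar\zeta\in[0,\min\{a,h\})$, and extending $\zeta$ by $\bar\zeta$ is forbidden in view of \eqref{mod}. Thus $H(0,\bar q)\ge\mu$, and $H(s,\bar q)\ge\mu-\tau$ on $[0,\e]$.

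(4) $\bar s=\e$ and $\hat q:=pa^{p-1}<\bar q<Q$. Here $H(0,\hat q)=a^p\ge\mu$. Let $q=\hat q$ on $[0,\e-\frac\e{2b}]$, and let $q$ be affine on $[\e-\frac\e{2b},\e]\subset[\frac\e2,\e]$. On the latter interval $q'\le 2A/\e$ and $2s(1-s)q'\ge b(\bar q-\hat q)$. By \eqref{mod}, this compensates for replacing $\hat q$ by $q$ in $H$.
\end{proof}

Lemmas \ref{lem1} and \ref{lem2} with $\e\to0$ give
\begin{equation}\label{var}
\Lambda=\bar\Lambda .
\end{equation}

{\it Lower bound for $\Lambda_N$.} Take $q$ from Lemma \ref{lem2}, and put $q_j=q(s_j)$ and $\ell=2A/\e$. For $j\ge1$, average the inequality of the lemma over $[s_{j-1},s_j]$. Replacing $2s(1-s)$ by its value at $s_j$ costs at most $2\ell/N$. Replacing $H(s,q(s))$ by $H(s_j,q_j)$ costs at most $2AN^{-1/2}+b\ell/N$. Also $ms_j|q_j-q_{j-1}|\le b\ell/N$. For $j=0$, let $s\to0$ in the lemma. Since $b\ge1$, \eqref{disc} gives
$$\Lambda_N\ge\Lambda-6A\sqrt\e-\frac{8Ab}{\e N}-\frac{2A}{\sqrt N}.$$
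With $\e=(b/N)^{2/3}$ we obtain $\Lambda_N\ge\Lambda-16A(b/N)^{1/3}$. If this $\e$ is at least $\frac12$, the same bound is trivial, because $\Lambda\le A$.

\smallskip
{\it Upper bound for $\Lambda_N$.} Let $B_{j,N}(s)=\binom Njs^j(1-s)^{N-j}$. Given $\zeta\in\mathcal Z$ with $0\le\zeta\le h$, put
$$\tilde\pi_j=\int B_{j,N}\,d\rho_\zeta>0,\qquad \zeta_j=\frac1{\tilde\pi_j}\int\zeta B_{j,N}\,d\rho_\zeta\ge0 .$$
For $0\le j<N$ one has
$$TB_{j,N-1}=\frac{N-j}N(a+2j)B_{j,N}-\frac{j+1}N(m+2N-2j-2)B_{j+1,N}$$
and $(1-s)B_{j,N-1}=\frac{N-j}NB_{j,N}$. So \eqref{stein} with $q=B_{j,N-1}$ says $\tilde\pi_{j+1}=w_j(\zeta_j)\tilde\pi_j$. In particular $\zeta_j<a+2j$. The value of $\zeta_N$ plays no role, as $L(1,\cdot)=h^p$. Since $\sum\tilde\pi_j=1$ and $L$ is convex in $\zeta$,
$$\Lambda_N\le\sum_j\tilde\pi_jL(s_j,\zeta_j)\le\int\sum_jB_{j,N}(s)L(s_j,\zeta(s))\,d\rho_\zeta .$$
If $p\le2$, then $L$ is concave in $s$, so the right side is at most $J(\zeta)$. If $p>2$, then $L$ is $A$-Lipschitz in $s$ and $\sum_jB_{j,N}(s)|s_j-s|\le N^{-1/2}$, so the right side is at most $J(\zeta)+AN^{-1/2}$. By \eqref{var}, this proves \eqref{rate}, and $\Lambda_N\le\Lambda$ for $p\le2$.

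\smallskip
Finally let $p=2$ and $\lambda=a-(\sqrt K-m)_+$. Then
$$H(s,2\lambda)=(1-s)\lambda(2a-\lambda)+s(h^2-2m\lambda)\ge\lambda(2a-\lambda).$$
If $\lambda<a$, equality holds and the minimizer is $\zeta=\lambda$, so $J(\lambda)=\lambda(2a-\lambda)$. If $\lambda=a$, recall that $\Lambda\le a^2$. In both cases \eqref{disc} gives $\Lambda\le\lambda(2a-\lambda)\le\Lambda_N\le\Lambda$. Thus $\Lambda_N=\Lambda=a^2-(\sqrt K-m)_+^2$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Put $\theta=\sqrt{p-1}$. Part (i) follows from Steps 1--4.

\medskip
{\bf Step 1: comparison with $\mathcal C(m)$.} By \eqref{var}, $\Lambda^{1/p}$ is the infimum of the $L^p(\rho_\zeta)$ norms of $((1-s)\zeta^2+sh^2)^{1/2}$ over a class of $\zeta$ that does not depend on $p$. So, for fixed $a,h,m$, it is nondecreasing in $p$. From the case $p=2$ we get $C\le\mathcal C(m)$ for $p\le2$, and $C\ge\mathcal C(m)$ for $p\ge2$.

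\medskip
{\bf Step 2: comparison with $\mathcal C(m\theta)$.} We have
\begin{equation}\label{L1}
\Lambda_1=\min_{0\le\lambda\le a}\frac{m\lambda^p+(a-\lambda)h^p}{m+a-\lambda}.
\end{equation}
For $p\le2$ we know that $\Lambda\ge\Lambda_1$. For $p\ge2$ we have $L(s,\lambda)\le(1-s)\lambda^p+sh^p$, so Lemma \ref{lem1}(b) with constant $\zeta$ gives $\Lambda\le\Lambda_1$.

If $p=1$, then $\Lambda_1=ah/b$, so $\Lambda^2\ge a^2(1-K/b^2)\ge a^2-K$. This says $C\ge\mathcal C(0)$.

Let $p>1$. The function $\Phi_t(\lambda)=\lambda^{p-1}(pt-(p-1)\lambda)$ increases for $0\le\lambda\le t$. Let $\lambda$ be the largest number in $(0,a]$ with $\Phi_b(\lambda)\le h^p$; equality holds if $\lambda<a$. Then $\Lambda_1=\Phi_a(\lambda)$. Indeed, this is the value of the quotient in \eqref{L1} at $\lambda$, and \eqref{disc} with $q\equiv p\lambda^{p-1}$ gives the reverse inequality.

For $t\ge\lambda$ put $D(t)=t^2-\Phi_t(\lambda)^{2/p}$. Then $D(\lambda)=D'(\lambda)=0$ and
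$$D''(t)=2+2(p-2)\Big(1+p\,\frac{t-\lambda}\lambda\Big)^{\frac2p-2}>0 .$$
Moreover $\Lambda_1^{2/p}=a^2-D(a)$ and $K\le D(b)$, with $K=D(b)$ if $\lambda<a$.

If $p\le2$, then $D''\ge2\theta^2$. Multiplying by $D'$ and integrating gives $(\sqrt D)'\ge\theta$. Hence either $\lambda=a$ and $D(a)=0$, or $\sqrt{D(a)}\le\sqrt K-m\theta$. So $C\ge\mathcal C(m\theta)$.

If $p\ge2$, then $D''\le2\theta^2$, so $(\sqrt D)'\le\theta$ and $\sqrt{D(a)}\ge\sqrt K-m\theta$. So $C\le\mathcal C(m\theta)$.

\medskip
{\bf Step 3: $C\le\mathcal C(m+p-2)$ for $p>2$.} Put $\delta=p-2$ and $\nu=\sqrt K-m-\delta$. We may assume $\nu>0$. Let $\lambda=a-\nu$, so that $\lambda-\delta=b-\sqrt K>0$ and
$$h^2-\lambda^2=2(\lambda-\delta)(\nu+m)-\delta^2 .$$
Take $\zeta\equiv\lambda$, and let $\E$ be the expectation for $\rho_\zeta$, the Beta distribution with parameters $\frac\nu2,\frac m2$. Then
$$\Lambda^{2/p}\le\lambda^2\big(\E(1+W)^{p/2}\big)^{2/p},\qquad W=2\lambda^{-2}(\lambda-\delta)(\nu+m)s\ge0 .$$
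For $W\ge0$, $e^{\delta W/2}$ is a convex function of $(1+W)^{p/2}$. Jensen's inequality therefore gives
$$\big(\E(1+W)^{p/2}\big)^{2/p}\le1+\frac2\delta\log\E e^{\delta W/2}.$$
Write $\frac\delta2W=t\,\frac{\nu+m}2s$, where $t=v-v^2/2$ and $v=2\delta/\lambda$. Note that $0<t\le\frac12$ and $1-t\ge e^{-v}$. The Beta moments satisfy $\E(\frac{\nu+m}2s)^j\le\frac\nu2(\frac\nu2+1)\cdots(\frac\nu2+j-1)$, so
$$\E e^{\delta W/2}\le(1-t)^{-\nu/2}\le e^{v\nu/2}.$$
Hence $\Lambda^{2/p}\le\lambda^2+2\lambda\nu=a^2-\nu^2$, as required.

\medskip
{\bf Step 4: $C\ge\mathcal C(m-d)$ for $1\le p<2$ and $m\ge2$, where $d=2(1-\theta)$.}
We first construct an auxiliary function. For $p>1$ let
$$\Psi(\eta)=\frac1p\big(e^{-\eta}+\theta^2e^{\eta/\theta^2}\big).$$
It is strictly convex, with $\Psi(0)=1$, $\Psi'(0)=0$ and $\theta^2\Psi''=\Psi+(1-\theta^2)\Psi'$. So there is a smooth increasing function $\eta(\ell)$ on $\R$ with $\Psi(\eta(\ell))=\cosh\ell$. Its derivative $\gamma$ satisfies $\gamma\Psi'=\sinh\ell$ and $\gamma(0)=\theta$. We claim that
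\begin{equation}\label{gam}
1-\gamma(\ell)\le(1-\theta)\max\{1,e^{2\ell}\}.
\end{equation}
The function $\Psi^2-1-\theta^2\Psi'^2=(\gamma^2-\theta^2)\Psi'^2$ vanishes at $0$, and its $\eta$-derivative is $-2(1-\theta^2)\Psi'^2\le0$. Hence $\gamma\ge\theta$ for $\ell\le0$, and $\gamma\le\theta$ for $\ell\ge0$. For $\ell>0$, differentiating $\gamma\Psi'=\sinh\ell$ gives
$$-\gamma'\Psi'=\gamma^2\Psi''-\Psi\le\theta^2\Psi''-\Psi=(1-\theta^2)\Psi' .$$
Thus $1-\gamma\le(1-\theta)(1+2\ell)$ for $\ell>0$, and \eqref{gam} follows. For $p=1$ we take $\eta=\gamma=0$, and \eqref{gam} is trivial.

Let $\nu=(\sqrt K-m+d)_+$; we may assume $\nu<a$. Put $\lambda=a-\nu$ and $c=\sqrt{a^2-\nu^2}\ge\lambda$. From $\sqrt K\le b-\lambda-d$ we get
\begin{equation}\label{hh}
h^2\ge(\lambda+d)(2b-\lambda-d)\ge(\lambda+d)^2 .
\end{equation}
So $r:=h\lambda/(\lambda+d)\ge\lambda$. Define smooth functions of $s\in[0,1]$ by
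$$R=\big((1-s)\lambda^2+sr^2\big)^{1/2},\qquad \ell=\log\frac Rc,\qquad\omega=e^{\eta(\ell)},\qquad q=pc^{p-1}\frac{\lambda\omega}R .$$
The inequalities of Young and Cauchy--Schwarz give
$$L(s,\zeta)\ge pc^{p-1}\omega\,\frac{(1-s)\lambda\zeta+hrs}R-(p-1)c^p\omega^{\frac p{p-1}},$$
where the last term is omitted if $p=1$. Since $q'/q=(\gamma-1)(r^2-\lambda^2)/(2R^2)$, it follows that
$$E_q\ge pc^{p-1}\frac\omega RZ-(p-1)c^p\omega^{\frac p{p-1}},\qquad Z=\lambda(a-bs)+hrs-(1-\gamma)\frac{\lambda s(1-s)(r^2-\lambda^2)}{R^2}.$$
We have $\lambda^2(1-s)/R^2\le\min\{1,e^{-2\ell}\}$, so \eqref{gam} yields
$$Z-\frac{c^2+R^2}2\ge\lambda(a-bs)+hrs-\frac{d(r^2-\lambda^2)}{2\lambda}s-\frac{c^2+R^2}2 .$$
The right side is affine in $s$ and vanishes at $s=0$. At $s=1$ it equals $\frac\lambda2\big[\frac{h^2}{\lambda+d}-(2b-\lambda-d)\big]$, which is nonnegative by \eqref{hh}. Hence $Z\ge cR\cosh\ell$, and
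$$E_q\ge c^p\Big(p\,\omega\cosh\ell-(p-1)\omega^{\frac p{p-1}}\Big)\ge c^p .$$
The last step is an equality for $p>1$, by the definition of $\eta$. Lemma \ref{lem1}(a) gives $\Lambda\ge c^p$, which completes the proof of (i).

\medskip
{\bf Step 5: proof of (ii).} Since $M_1=(m-2)_+$, sufficiency follows from (i). Suppose $K>(m-2)_+^2$. Choose $\lambda\in(a,a+2)$ with $(b-\lambda)^2<K$, that is, $h^2<\lambda(2b-\lambda)$. Let $\zeta=\lambda$ on $(\e,1)$ and $\zeta=a/2$ on $(0,\e]$. Using \eqref{stein} with $q=1$, and $L\le\zeta+(h^2-\zeta^2)s/(2\zeta)$, we find
$$J(\zeta)-a\le\int\frac{h^2-\zeta(2b-\zeta)}{2\zeta}\,s\,d\rho_\zeta .$$
Before normalizing $\rho_\zeta$, the contribution of $(\e,1)$ tends to a negative number as $\e\to0$. The contribution of $(0,\e]$ is $O(\e^{(a+2-\lambda)/2})$. So $C\le J(\zeta)<a$ for small $\e$.

\medskip
{\bf Step 6: proof of (iii).} Fix $K$ with
$$\sqrt K>m-\frac{2m}{m+2}(1-\theta)=\frac{m(m+2\theta)}{m+2}.$$
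It suffices to show that $\Lambda<a^p$ for large $a$. For $\nu>0$ put
$$t=\frac s{s+\theta(1-s)},\qquad W=mt-\nu(1-t),\qquad \zeta=\frac{a-bs+W}{1-s}.$$
Then $\zeta\in\mathcal Z$. Comparing logarithmic derivatives of the densities shows that, under $\rho_\zeta$, the variable $t$ has the Beta distribution with parameters $\frac\nu2,\frac m2$. In particular $\rho_\zeta$ does not depend on $a$, and $\E W=0$. Using $h^2=b^2-K$ we compute
$$L^{2/p}=(a+W)^2+U,\qquad U=\frac s{1-s}(m-W)^2-Ks=\theta(m+\nu)^2t(1-t)-Ks .$$
Hence, as $a\to\infty$,
$$J(\zeta)=a^p+\tfrac p2a^{p-2}\,\E[\theta^2W^2+U]+O(a^{p-3}).$$
Now $s=\theta t/(1-(1-\theta)t)$, so Jensen's inequality gives $\E s\ge\theta\,\E t/\big(1-(1-\theta)\E t^2/\E t\big)$. Also
$$\E t=\frac\nu{m+\nu},\quad\frac{\E t^2}{\E t}=\frac{\nu+2}{m+\nu+2},\quad \E W^2=\frac{2\nu m}{m+\nu+2}.$$
Therefore
$$\limsup_{\nu\to0}\frac{\E[\theta^2W^2+U]}\nu\le\theta\Big[\frac{m(m+2\theta)}{m+2}-\frac{K(m+2)}{m(m+2\theta)}\Big]<0 .$$
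Fix $\nu$ small, and then take $a$ large. \qed

\section{Proof of Theorem \ref{thm3}}

We first expand $\Lambda$ as $h\to0$, with $a,m,p$ fixed. Let $\rho_0$ be the Beta distribution with parameters $\frac a2,\frac m2$, and let
$$\kappa=\int s^{p/2}d\rho_0=\frac{\Gamma(\frac{a+p}2)\Gamma(\frac{a+m}2)}{\Gamma(\frac a2)\Gamma(\frac{a+p+m}2)}.$$
For $\phi\in C[0,1]$ with $\rho_0$-mean $\bar\phi$, put
$$S\phi(s)=\frac1{2s^{a/2}(1-s)^{m/2}}\int_0^s(\phi(t)-\bar\phi)\,t^{\frac a2-1}(1-t)^{\frac m2-1}dt .$$
The operator $S$ is bounded on $C[0,1]$, takes values in $\mathcal Q$, and satisfies $TS\phi=\phi-\bar\phi$. Let $q_1=-S(s^{p/2})$, so that $q_1(0)=\kappa/a>0$.

\begin{lem}\label{lem3}
As $h\to0$, $\Lambda=\kappa h^p+O(h^{p+1})$. Moreover:
\begin{itemize}
\item[(a)] if $p<2$, then $h^{-p-2}(\kappa h^p-\Lambda)\to\kappa_1:=\frac1{2p}\int(1-s)s^{1-\frac p2}q_1^2\,d\rho_0$;
\item[(b)] if $p>2$ and $a<p-2$, then $\kappa h^p-\Lambda\asymp h^{p+\frac{a+p}{p-1}}$.
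\end{itemize}
\end{lem}

\begin{proof}
For $|q|\le ph^{p-1}$ let
$$e(s,q)=\max_{\zeta\in\R}\big\{(1-s)\zeta q-L(s,\zeta)+h^ps^{p/2}\big\}.$$
The maximum is attained with $|\zeta|\le h$. So $e$ is continuous, $h$-Lipschitz in $q$, and $0\le e\le h|q|$. For small $h$, the map $q\mapsto S(e(\cdot,q)-h^ps^{p/2})$ is thus a contraction of the ball of radius $2\|S\|h^p$ in $C[0,1]$. Its fixed point satisfies $q=h^p(q_1+O(h))$ uniformly, and $\min_\zeta E_q(s,\zeta)$ is the constant $\kappa h^p-\int e(s,q)\,d\rho_0$. The minimizer $\zeta(s)$ belongs to $\mathcal Z$ when $h<a$. By Lemma \ref{lem1} and \eqref{stein},
$$\Lambda=\kappa h^p-\int e(s,q(s))\,d\rho_0 .$$
This gives the first assertion.

(a) For $0<s<1$ the minimizer satisfies $p\zeta=qL^{(2-p)/p}$, where $L\le h^p$. So $\zeta=O(h^2)$ and $e\le|\zeta q|=O(h^{p+2})$ uniformly. For fixed $s$ we get $h^{-2}\zeta\to q_1s^{1-p/2}/p$, and hence $h^{-p-2}e\to\frac1{2p}(1-s)s^{1-p/2}q_1^2$. Apply dominated convergence.

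(b) With $v=\sqrt{1-s}\,\zeta$ we have $L-h^ps^{p/2}\asymp|v|^p+(h\sqrt s)^{p-2}v^2$. Therefore
$$e\asymp\min\big\{|P|^{\frac p{p-1}},\,P^2(h\sqrt s)^{2-p}\big\},\qquad P=\sqrt{1-s}\,q .$$
Let $s_0=h^{2/(p-1)}$. Then $e\lesssim h^{p^2/(p-1)}\min\{1,(s/s_0)^{1-p/2}\}$ everywhere. The reverse estimate holds for $s\le s_0$, because $q_1(0)>0$. Since $a<p-2$, we conclude that $\int e\,d\rho_0\asymp h^{p^2/(p-1)}s_0^{a/2}$.
\end{proof}

We use the following standard facts \cite[Chapter 2]{BCR}. Limits and derivatives of semialgebraic functions are semialgebraic. A semialgebraic function $f$ on $(0,\infty)$ satisfies a nontrivial polynomial equation $P(t,f(t))=0$. Hence, near $0$, it vanishes identically or is asymptotic to a nonzero multiple of a rational power of $t$. Also, if such an $f$ extends meromorphically to $\mathbb C$, it has finitely many poles, since they are zeros of the leading coefficient of $P$.

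Suppose that $\Lambda^\sigma$ is semialgebraic in $(\alpha,\beta)$, or equivalently in $(a,h)$. By Lemma \ref{lem3}, $p\sigma$ is rational. So $G(a,h)=(\Lambda/h^p)^\sigma$ and $G(a,0+)=\kappa^\sigma$ are semialgebraic.

\medskip
{\bf Case $p>2$.} Choose $a\in(0,p-2)$ such that $\frac{a+p}{p-1}$ is irrational. Then $|G(a,h)-G(a,0+)|\asymp h^{(a+p)/(p-1)}$, which is impossible.

\medskip
{\bf Case $p<2$, $m$ odd.} The function $\kappa'(a)/\kappa(a)$ is semialgebraic. But $\kappa$ is meromorphic and vanishes at $a=0,-2,-4,\dots$, so $\kappa'/\kappa$ has infinitely many poles. This is a contradiction.

\medskip
{\bf Case $p<2$, $m=2l$ even.} Let
$$P_a(s)=\sum_{i=0}^{l-1}\binom{l-1}i\frac{(-s)^i}{a/2+i},\qquad\text{so that}\quad(s^{a/2}P_a)'=s^{\frac a2-1}(1-s)^{l-1}.$$
Then $P_a(1)=(l-1)!/\prod_{i<l}(\frac a2+i)$ and $\kappa=P_{a+p}(1)/P_a(1)$ are rational in $a$. Also
$$\sigma\kappa_1/\kappa=\lim_{h\to0}h^{-2}\big(1-G(a,h)/G(a,0+)\big)$$
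is semialgebraic. Hence so is
$$I(a):=8pP_a(1)\kappa_1=\int_0^1F^2s^{-\frac{a+p}2}(1-s)^{-l}ds,\qquad F=s^{a/2}\big(\kappa P_a-s^{p/2}P_{a+p}\big).$$
We show that $I$ extends meromorphically with infinitely many poles.

Since $F=-\int_s^1(\kappa-t^{p/2})t^{\frac a2-1}(1-t)^{l-1}dt$, the integral over $(\frac12,1)$ is meromorphic, with poles only at those of $\kappa$. On $(0,\frac12)$ the integrand is
$$(1-s)^{-l}\Big[\kappa^2P_a^2\,s^{\frac{a-p}2}-2\kappa P_aP_{a+p}\,s^{\frac a2}+P_{a+p}^2\,s^{\frac{a+p}2}\Big].$$
Expanding in powers of $s$ and integrating term by term gives a meromorphic extension.

Let $a=-2j-2$, with $j$ a large integer. As $p/2\notin\mathbb Z$, only the middle term can have a pole there. Its residue is $-4\kappa$ times the residue at $s=0$ of the rational function
$$f(s)=s^{a/2}P_a(s)P_{a+p}(s)(1-s)^{-l}.$$
For large $j$, $f=O(s^{-2})$ at infinity, so $\operatorname{Res}_0f=-\operatorname{Res}_1f$. Near $s=1$ we have $s^{a/2}P_a(s)=P_a(1)+O((1-s)^l)$. Hence $\operatorname{Res}_1f$ equals $\pm P_a(1)$ times the coefficient of $s^{l-1}$ in $P_{a+p}$. These two numbers and $\kappa$ are nonzero. So $I$ has a pole at $-2j-2$ for every large $j$, a contradiction. \qed

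\section{Further remarks}

Steps 1 and 2 of Section \ref{sec3} show that, for every $p\ge1$ and $\beta<0$,
$$C\ge\Big(\frac{ah}{pb}\Big)^p .$$
Since $ah/b>h-m$, this already improves the lower bound in Theorem A, and it needs no condition $h>m$. The same steps show that $C$ always lies between $\mathcal C(m)$ and $p^{-p}\Lambda_1$, with $\Lambda_1$ given by \eqref{L1}.

\medskip
The end point $m$ in Theorem \ref{thm2}(i) cannot be moved inward. Indeed, as $h\to0$ we have $C\to0$ with $C>0$, and $\sqrt K\to a+m$, which forces $M\to m$.

\medskip
Three points are not settled here. We do not claim that the exponent $\frac13$ in \eqref{rate} is optimal. For $p\ne1,2$ we have not found the best value of $M_p$ for each fixed $m$. Finally, Theorem \ref{thm3} excludes algebraic formulas only; it does not exclude an expression for $C$ in terms of special functions.

\end{document}
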